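# A direct energy cascade for the randomly forced hyper-diffusive MHD equations in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible MHD equations with diffusion $\nu(-\Delta)^{\alpha}$ on a three-dimensional torus with one longest side, driven by a fixed smooth white-in-time force. We take $\alpha$ sufficiently large and a strongly helical force, which may act on all Fourier modes. We show that every statistically stationary solution carries an energy flux bounded below independently of $\nu$, up to the wave number $\nu^{-1/(2\alpha)}$. As a consequence, the Politano–Pouquet four-thirds law holds with a nonzero flux. No symmetry or a priori bound is assumed on the solutions.

## 1. Introduction

### 1.1. The energy cascade in magnetohydrodynamics

Politano and Pouquet [PP98] derived an exact law for MHD turbulence from the hypothesis that energy flows to small scales at a rate which does not vanish with the diffusivity. We examine this hypothesis for the system

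$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla p&=-\nu(-\Delta)^{\alpha}u+\partial_t\zeta^u,\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u&=-\nu(-\Delta)^{\alpha}B+\partial_t\zeta^B,\\
\nabla\cdot u=\nabla\cdot B&=0,
\end{aligned}\tag{1.1}
$$

for average-zero fields on $\mathbb T=(\mathbb R/\ell\mathbb Z)^2\times(\mathbb R/2\pi\mathbb Z)$, $0<\ell<2\pi$. The Wiener process $\zeta=(\zeta^u,\zeta^B)$ is smooth in space and independent of $\nu$.

We write $x=(x_h,y)$, normalize the volume of $\mathbb T$ to one, and set $\|f\|_s=\|(-\Delta)^{s/2}f\|_{L^2}$. For $z=(u,B)$ and $A=(-\Delta)^\alpha$, the system reads $\partial_tz+Q(z,z)+\nu Az=\partial_t\zeta$. Here

$$
Q(z,z')=\big(\mathsf P(u\cdot\nabla u'-B\cdot\nabla B'),\ \mathsf P(u\cdot\nabla B'-B\cdot\nabla u')\big),
$$

and $\mathsf P$ is the Leray projection. Let $P_N$ be the projection to wave numbers at most $N$. The mean energy flux of a statistically stationary solution through $N$ is

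$$
\Pi_\nu(N)=\mathbb E\,(Q(z,z),P_Nz).
$$

The cascade problem is to bound $\Pi_\nu(N)$ below by a positive constant on a range of $N$ that becomes infinite as $\nu\to0$.

For incompressible fluids with a fixed smooth force, the known flux laws are conditional. Bedrossian, Coti Zelati, Punshon-Smith and Weber [BCPW19] proved Kolmogorov's four-fifths law for the Navier–Stokes equations under the assumption $\nu\mathbb E\|u\|_0^2\to0$; see also [Pa20], and [BCPW20], [LLW26] in two dimensions. Dudley [Du23] characterized the flux laws through the escape of dissipation to high wave numbers. A nonzero flux has been proved for the Burgers equation [BK21], for a dyadic model [FGV16], and for passive scalars [BBP22]. The Navier–Stokes constructions [BD23], [HPZZ23] use forces that depend on the viscosity. We know of no earlier proof for a three-dimensional incompressible system driven on all modes by a fixed smooth noise.

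### 1.2. The statement of the main results

#### 1.2.1. A positive energy flux

Let $\{e_j\}$ be an orthonormal basis of the average-zero solenoidal fields consisting of real Beltrami waves. Thus $e_j$ has wave vectors $\pm q_j$, and $\nabla\times e_j=\tau_je_j$ with $|\tau_j|=|q_j|$. Since $\ell<2\pi$, the least positive eigenvalue is $1$, with eigenfunctions

$$
e_1=(\sin y,\cos y,0),\qquad e_2=(\cos y,-\sin y,0).
$$

For independent Brownian motions $\beta_j,\tilde\beta_j$, we take

$$
\zeta^u=\sum_j\mathsf a_je_j\beta_j,\qquad \zeta^B=\sum_j\mathsf b_je_j\tilde\beta_j,\qquad \sum_j|\tau_j|^s(\mathsf a_j^2+\mathsf b_j^2)<\infty\quad\text{for all }s.
$$

Let $k_j$ be the horizontal part of $q_j$, and set

$$
\mathsf I_0=\mathsf b_1^2+\mathsf b_2^2,\qquad \mathsf I_1=\sum_j\mathsf a_j^2+\sum_{j\ge3}\mathsf b_j^2,\qquad \mathsf I_*=\sum_{k_j\ne0}\mathsf a_j^2 .
$$

**Theorem 1.1 (Direct energy cascade).** *There is an absolute constant $\alpha_0$ with the following property. For $\alpha\ge\alpha_0$ and $0<\ell<2\pi$, there exist $\varepsilon_0,c_0>0$ such that, if*

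$$
\mathsf I_*>0,\qquad \mathsf I_1\le\varepsilon_0\mathsf I_0,\tag{1.2}
$$

*then, for all sufficiently small $\nu$, every statistically stationary solution of (1.1) satisfies*

$$
\nu\,\mathbb E\|(1-P_N)z\|_\alpha^2\ge c_0\mathsf I_*,\qquad N\le\nu^{-1/(2\alpha)}.\tag{1.3}
$$

*In particular, $\Pi_\nu(N)\ge c_0\mathsf I_*/2$ for $N_0\le N\le\nu^{-1/(2\alpha)}$, with $N_0$ independent of $\nu$.*

Condition (1.2) allows all the coefficients $\mathsf a_j,\mathsf b_j$ to be nonzero, and it allows forces with finitely many modes. The ratio $\mathsf I_1/\mathsf I_0$ stays fixed as $\nu\to0$.

#### 1.2.2. The four-thirds law

For $z^\pm=u\pm B$ and $\delta_hf=f(\cdot+h)-f$, let

$$
S_\nu(r)=\frac12\sum_\pm\frac1{4\pi}\int_{\mathbb S^2}\mathbb E\int_{\mathbb T}|\delta_{rn}z^\pm|^2\,\delta_{rn}z^\mp\cdot n\,dx\,dn .
$$

**Theorem 1.2 (The Politano–Pouquet law).** *Under the assumptions of Theorem 1.1, every sequence of statistically stationary solutions with $\nu\to0$ has a subsequence for which there are $\Pi_*\ge c_0\mathsf I_*$ and $r_\nu\to0$ with*

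$$
\lim_{r_0\to0}\ \limsup_{\nu\to0}\ \sup_{r_\nu\le r\le r_0}\left|\frac{S_\nu(r)}r+\frac43\Pi_*\right|=0 .
$$

**Remark 1.3.** The exponent $\alpha_0$ is large and we do not optimize it. The case $\alpha=1$ remains open. We also do not claim that the whole energy input cascades. The mean energy is of order $1/\nu$ (Lemma 2.2), so the analogue of the assumption of [BCPW19] fails here. The flux that we detect is carried by Alfvén waves on a large-scale magnetic field.

### 1.3. The outline of the proof

The proof has four steps.

#### 1.3.1. Balance relations

In §2 we pass to the fluctuation-dissipation scaling of Kuksin [Ku04], [KS12]. We use the magnetic helicity balance for a Beltrami noise, as Abe, Jeong, Pasqualotto and Sato [AJPS25] did for the magnetic relaxation equations. It shows that, with probability bounded below, the solution is near a nonzero Woltjer–Taylor state [Wo58], [Ta74].

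#### 1.3.2. The linearized equations

In §3 we linearize at an arbitrary shear state near a Taylor state. We prove that the linear flow grows at most polynomially and that it has no smooth quasi-modes. The mechanism is phase mixing [HP83], studied rigorously in two dimensions in [RZ17], [ZZZ21], [LMZZ21]. Here every horizontal wave vector has two resonant planes, which may move at different speeds, and the profiles have critical points. We therefore prove the estimates directly.

#### 1.3.3. Rigidity of approximate solutions

In §4 we show that an approximate solution of ideal MHD, with a polynomially bounded high Sobolev norm, is very close to a shear state if it starts near a Taylor state. This is a quantitative analogue of the rigidity of Lin and Zeng near the Couette flow [LZ11].

#### 1.3.4. The ideal limit

In §5 we apply the Itô formula to a wave amplitude that the linearized flow merely transports. The noise feeds this amplitude at a fixed rate, while rigidity keeps it small at low wave numbers. The input must therefore be dissipated at high wave numbers. For a linear precedent, see [BCG16].

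## 2. Balance relations

We rescale the equations and locate the stationary solutions. Implicit constants may depend on $\ell$ and $\alpha$. Exponents denoted by $C$ are absolute. We write $\langle t\rangle=1+|t|$.

### 2.1. The fluctuation-dissipation scaling

For $\alpha\ge3$ and $s\ge2$,

$$
(Q(z,z'),z')=0,\qquad\|Q(z,z')\|_{-\alpha}\lesssim\|z\|_0\|z'\|_0,\qquad\|Q(z,z')\|_s\lesssim\|z\|_{s+1}\|z'\|_{s+1}.\tag{2.1}
$$

The standard theory therefore applies; see [KS12, Chapter 2] and [LR10]. The system is path-wise well-posed in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^\alpha)$. The Itô formula holds for quadratic forms given by operators bounded on $L^2$ and $H^\alpha$. Invariant measures exist, and under each of them $\|z\|_\alpha^2$ and all powers of $\|z\|_0$ are integrable. A statistically stationary solution is one whose initial law is invariant.

Put $z(t)=\lambda z'(\lambda t)$ with $\lambda=(\mathsf I_0/\nu)^{1/2}$. Then $z'$ solves an equation of the form

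$$
\partial_tz+Q(z,z)+\nu Az=\sqrt\nu\,\partial_t\zeta,\qquad\mathsf I_0=1,\tag{2.2}
$$

in which the diffusivity is $\mathsf I_0^{-1/2}\nu^{3/2}$ and the coefficients of the noise are divided by $\mathsf I_0^{1/2}$. Thus (1.3) follows from the next statement.

**Theorem 2.1.** *Under the assumptions of Theorem 1.1, for small $\nu$, every statistically stationary solution of (2.2) satisfies*

$$
\mathbb E\|(1-P_N)z\|_\alpha^2\ge c_0\mathsf I_*,\qquad N=\nu^{-2/(5\alpha)}.
$$

Until §5.4, $z$ refers to (2.2), and $\mathsf I_1\le1$.

### 2.2. Concentration near Taylor states

Let $\mathcal T=\operatorname{span}\{(0,e_1),(0,e_2)\}$ be the space of Taylor states, and let $z_{\mathcal T}$ be the orthogonal projection of $z$ to $\mathcal T$.

**Lemma 2.2.** *Statistically stationary solutions of (2.2) satisfy $\mathbb E\|z\|_\alpha^2\le1$ and $\mathbb E\|z-z_{\mathcal T}\|_\alpha^2\lesssim\mathsf I_1$. If $\mathsf I_1$ is sufficiently small, then*

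$$
\mathbb P\big(1/3\le\|z_{\mathcal T}\|_0\le20\big)\ge1/200.
$$

*Proof.* The nonlinear term conserves the energy and the helicity $\sum_jB_j^2/\tau_j$, where $B_j=(B,e_j)$. The Itô formula gives

$$
\mathbb E\|z\|_\alpha^2=\frac{1+\mathsf I_1}2,\qquad\mathbb E\sum_j\frac{|\tau_j|^{2\alpha}}{\tau_j}B_j^2=\frac12\sum_j\frac{\mathsf b_j^2}{\tau_j}.
$$

Subtracting,

$$
\mathbb E\Big(\|u\|_\alpha^2+\sum_{j\ge3}(1-\tau_j^{-1})|\tau_j|^{2\alpha}B_j^2\Big)\le\mathsf I_1 .
$$

The factors $1-\tau_j^{-1}$, $j\ge3$, are bounded below by a positive constant. This proves the second bound. It follows that $\mathbb E\|z_{\mathcal T}\|_0^2\ge1/4$ for small $\mathsf I_1$.

The Itô formula for $\|z\|_0^4$ gives $4\,\mathbb E\|z\|_0^2\|z\|_\alpha^2\le6(1+\mathsf I_1)\mathbb E\|z\|_0^2$, so $\mathbb E\|z\|_0^4\le3$. By the Paley–Zygmund inequality, $\mathbb P(\|z_{\mathcal T}\|_0^2\ge1/8)\ge1/192$. Finally, $\mathbb P(\|z\|_0>20)\le3/20^4$. ∎

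## 3. The linearized equations

We call a field $Z=(\bar u,\bar B)(y)$ a *shear state*, and a field with zero average in $x_h$ a *wave*. Every $z$ splits orthogonally as $z=Z+w$. Shear states are horizontal and satisfy $Q(Z,Z)=0$. The linearized operator

$$
L_Zw=Q(Z,w)+Q(w,Z)
$$

maps waves to waves. For small $\varepsilon_1>0$, let $\mathcal U$ be the set of shear states $Z$ such that $\|Z-Z'\|_7\le\varepsilon_1$ for some $Z'\in\mathcal T$ with $1/3\le\|Z'\|_0\le20$.

**Theorem 3.1.** *Let $\theta=1/100$. There are an absolute integer $M\ge10$ and $\varepsilon_1=\varepsilon_1(\ell)>0$ such that, for $Z\in\mathcal U$, complex-valued waves $f$, and $t,\sigma\in\mathbb R$,*

$$
\|e^{-tL_Z}f\|_0\lesssim\langle t\rangle^M\|f\|_M,\tag{3.1}
$$

$$
\|f\|_0\lesssim\|(L_Z-i\sigma)f\|_M^\theta\|f\|_M^{1-\theta}.\tag{3.2}
$$

### 3.1. Reduction to ordinary differential equations

Dividing $Z$ by $\|Z'\|_0$ only rescales time, so we assume $\|Z'\|_0=1$. Fix a horizontal wave vector $k\neq0$. Let $\kappa=|k|\ge2\pi/\ell>1$ and $\hat k=k/\kappa$, and set

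$$
F=\hat k\cdot\bar B,\qquad U=\hat k\cdot\bar u,\qquad G^\pm=\hat k^\perp\cdot(\bar u\pm\bar B).
$$

For some $y_*$ and some $\varepsilon\lesssim\varepsilon_1$,

$$
\|F-\cos(y-y_*)\|_{C^6}+\|U\|_{C^6}\le\varepsilon .
$$

The two critical points of $F$ cut the circle into arcs $\Gamma_0,\Gamma_1$. Each $\Gamma_j$ contains exactly one zero $y_j$ of $F$. We write $[\,\cdot\,]_j$ for the increment across $\Gamma_j$. Taylor's formula and Hardy's inequality give, on $\Gamma_j$ and for $1\le n\le5$,

$$
\Big\|\frac{f-f(y_j)}F\Big\|_{C^{n-1}}\lesssim\|f\|_{C^n},\qquad\Big\|\frac{f-f(y_j)}F\Big\|_{L^2}\lesssim\|f'\|_{L^2}.\tag{3.3}
$$

In particular, $U=U(y_j)+m_jF$ on $\Gamma_j$, with $\|m_j\|_{C^4}\lesssim\varepsilon$. The first and second derivatives of $U\pm F$ are never small together. Hence

$$
|\{y:|U\pm F-c|\le\eta\}|\lesssim\eta^{1/2},\qquad c\in\mathbb R,\ \eta>0.\tag{3.4}
$$

Let $X_k$ be the space of solenoidal pairs $w=(v,b)(y)e^{ik\cdot x_h}$ with the norm of $H^5$ in $y$. The operator $L_Z$ is bounded on $X_k$, with norm at most $C_0\kappa$ for some $C_0\ge1$. Consider

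$$
(L_Z-i\kappa c)w=i\kappa g,\qquad w,\ g=(g^u,g^B)\in X_k.\tag{3.5}
$$

For $|c|\ge3C_0$, the Neumann series gives $\|w\|_{X_k}\lesssim\|g\|_{X_k}$. We therefore assume $|c|\le3C_0$.

Set $V=U-c$, $\Delta=\partial_y^2-\kappa^2$, and $v_\perp=\hat k^\perp\cdot v$, and similarly for other fields. The pressure in $L_Zw$ has Laplacian $-2i\kappa(V'v_3-F'b_3)$. Eliminating it, we obtain

$$
Vb_3-Fv_3=g_3^B,\tag{3.6}
$$

$$
F\Delta b_3-F''b_3-V\Delta v_3+V''v_3=-\Delta g_3^u,\tag{3.7}
$$

$$
(V\mp F)(v_\perp\pm b_\perp)+(i\kappa)^{-1}(G^\pm)'(v_3\mp b_3)=g_\perp^u\pm g_\perp^B,\tag{3.8}
$$

$$
i\kappa\,\hat k\cdot v=-v_3',\qquad i\kappa\,\hat k\cdot b=-b_3'.\tag{3.9}
$$

If $v_3=V\xi$ and $b_3=F\xi$, the left-hand side of (3.7) equals

$$
(\rho\xi')'-\kappa^2\rho\xi,\qquad\rho=F^2-V^2 .
$$

### 3.2. Non-real frequencies

The identity (3.11) below is of the kind used for semicircle theorems [HT01]. It has to be applied separately on the two arcs.

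**Proposition 3.2.** *Let $\lambda=|\operatorname{Im}c|>0$. If $\xi\in H^2$ is periodic and $(\rho\xi')'-\kappa^2\rho\xi=h$, then*

$$
\|\xi\|_{H^1}\lesssim(\kappa/\lambda)^C\|h\|_{L^2}.
$$

*Proof.* By conjugation we may assume $\operatorname{Im}c=\lambda$. With $W=U-\operatorname{Re}c$,

$$
\rho=F^2-W^2+\lambda^2+2i\lambda W .
$$

Set $J=\rho\xi'$, $\Phi=J\bar\xi$, and $e=|\xi'|^2+\kappa^2|\xi|^2$. Then

$$
J'=\kappa^2\rho\xi+h,\qquad\Phi'=\rho e+h\bar\xi.\tag{3.10}
$$

We denote by $R$ any quantity bounded by a constant times $(\kappa/\lambda)^C(\|h\|_{L^2}\|\xi\|_{L^2}+\|h\|_{L^2}^2)$. It suffices to prove $\int e\le R$.

We choose a small constant $d_0$ below, and then take $\varepsilon$ small in terms of $d_0$. If $|\operatorname{Re}c|\ge d_0$, then $W$ has one sign and $|W|\ge d_0/2$. Integrating $\operatorname{Im}\Phi'$ over the circle proves the claim. Assume now that $|\operatorname{Re}c|<d_0$.

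*Step 1.* Let $\gamma_j=W(y_j)$, so that $W=\gamma_j+m_jF$ on $\Gamma_j$. By (3.10),

$$
\mathcal E_j:=\int_{\Gamma_j}\big((1-m_j^2)F^2+\gamma_j^2+\lambda^2\big)e=\operatorname{Re}[\Phi]_j+\frac{\gamma_j}\lambda\operatorname{Im}[\Phi]_j+R.\tag{3.11}
$$

Put $\mathcal E=\mathcal E_0+\mathcal E_1$ and $\mathcal O=\int_{|F|\ge1/2}e$. Then $\mathcal O\lesssim\mathcal E$ and $\lambda^2\int e\le\mathcal E$.

Each endpoint of $\Gamma_j$ lies in a component of $\{|F|\ge1/2\}$. On that component, the average of $|\Phi|$ is $\lesssim\mathcal O/\kappa$, and the oscillation of $\operatorname{Im}\Phi$ is $\lesssim\lambda\mathcal O+R$. We sum (3.11), using $[\Phi]_0+[\Phi]_1=0$ and $|\gamma_0-\gamma_1|\le2\varepsilon$, to obtain

$$
\kappa\lambda\,\mathcal E\lesssim\varepsilon(1+\kappa\lambda)\,\mathcal O+R.\tag{3.12}
$$

*Step 2.* We claim that

$$
\mathcal O\lesssim d_0^{-2}\kappa\lambda\,\mathcal E+R.\tag{3.13}
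$$

This is immediate if $\kappa\lambda\ge d_0$. Assume that $\lambda<d:=d_0/\kappa$.

On $\Gamma_j$ we have

$$
F^2-W^2=\big((1-m_j)F-\gamma_j\big)\big((1+m_j)F+\gamma_j\big).
$$

Each factor has a single simple zero, and the distance between these zeros is comparable to $|\gamma_j|$. Let $r\ge0$ parametrize the part of $\Gamma_j$ to the right of both zeros, with $r=0$ at the larger one. There,

$$
F^2-W^2\asymp r(r+|\gamma_j|),\qquad|\rho|\asymp(r+\lambda)(r+|\gamma_j|+\lambda).\tag{3.14}
$$

Set $P=d(d+|\gamma_j|)$, and let $D$ be the integral of $(F^2-W^2)e$ over the part $r\ge d$. This part has length comparable to one, so

$$
|\xi(d)|^2\lesssim\kappa^{-1}\int_{r\ge d}e\lesssim\frac D{\kappa P}.\tag{3.15}
$$

By (3.14), $\mathcal E_j\gtrsim\lambda^{-2}\int_0^\lambda|J|^2dr$. Thus $|J|^2\lesssim\lambda\mathcal E$ at some point of $[0,\lambda]$. For $0\le r\le d$, (3.14) also gives

$$
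|\rho\xi|(r)\le|\rho(r)|\Big(|\xi(d)|+\int_r^d\frac{|J|}{|\rho|}\Big)\lesssim P|\xi(d)|+d\sup_{[0,d]}|J| .
$$

We integrate the first equation of (3.10). Since $\kappa^2d^2=d_0^2$ is small,

$$
\sup_{[0,d]}|J|\lesssim(\lambda\mathcal E)^{1/2}+\kappa^2dP|\xi(d)|+\|h\|_{L^2}.
$$

Together with (3.15), this yields

$$
|\Phi(d)|\lesssim\big((\lambda\mathcal E)^{1/2}+\|h\|_{L^2}\big)\Big(\frac D{\kappa P}\Big)^{1/2}+d_0D .
$$

The implicit constant is independent of $d_0$, and $\kappa P\ge d_0^2/\kappa$. For small $d_0$ we conclude that $|\Phi(d)|\le D/2+C'd_0^{-2}\kappa\lambda\mathcal E+R$ with some constant $C'$.

Since $\operatorname{Re}\rho\ge F^2-W^2$, (3.10) shows that at the right endpoint of $\Gamma_j$,

$$
\operatorname{Re}\Phi\ge D/2-C'd_0^{-2}\kappa\lambda\mathcal E-R .
$$

The same argument bounds $-\operatorname{Re}\Phi$ from below at the left endpoint. The left-hand sides of these four inequalities sum to zero. The four integrals $D$ together dominate a constant multiple of $\mathcal O$. This proves (3.13).

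Inserting (3.13) and $\mathcal O\lesssim\mathcal E$ into (3.12) gives $\kappa\lambda\mathcal E\lesssim\varepsilon d_0^{-2}\kappa\lambda\mathcal E+R$. For small $\varepsilon$, we obtain $\mathcal E\le R$. ∎

### 3.3. Real frequencies

In the first case below, we use the classical sign argument that excludes eigenvalues, cf. [Ba64]. The second case excludes smooth magnetic islands.

**Proposition 3.3.** *For real $c$, solutions of (3.5) satisfy*

$$
\|w\|_{L^2}\lesssim\kappa^C\|g\|_{X_k}^\theta\|w\|_{X_k}^{1-\theta}.
$$

*Proof.* We normalize $\|w\|_{X_k}=1$ and may assume that $\delta=\|g\|_{X_k}^{1/2}$ is small. We write $O_n(\delta)$ for a function whose $C^n(\Gamma_j)$-norm is $\lesssim\kappa^C\delta$, and $O(\delta)$ for a number bounded in the same way. At the two critical points of $F$, define

$$
\Psi=\operatorname{sgn}(\rho)\,\frac{\operatorname{Re}(J\bar b_3)}F,\qquad J=Fb_3'-F'b_3-Vv_3'+V'v_3 .
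$$

Then $[\Psi]_0+[\Psi]_1=0$. By (3.6), $|V(y_j)b_3(y_j)|\lesssim\delta^2$. Hence one of the following cases holds on each arc.

*Case 1: $|b_3(y_j)|\lesssim\delta$.* Let $\xi=(b_3-b_3(y_j))/F$, which is bounded in $C^3(\Gamma_j)$. By (3.6),

$$
F(v_3-V\xi)=Vb_3(y_j)-g_3^B=O_4(\delta).
$$

By (3.3), $v_3=V\xi+O_3(\delta)$. Thus $J=\rho\xi'+O_0(\delta)$, and (3.7) becomes $(\rho\xi')'-\kappa^2\rho\xi=O_0(\delta)$. The function $|\rho|\xi'\bar\xi$ is Lipschitz. Integrating its derivative gives

$$
[\Psi]_j=\int_{\Gamma_j}|\rho|\big(|\xi'|^2+\kappa^2|\xi|^2\big)+O(\delta).\tag{3.16}
$$

*Case 2: $|V(y_j)|\lesssim\delta$.* Write $m=m_j$. Then $V=mF+O_4(\delta)$, and $\rho>0$ at the endpoints of $\Gamma_j$. By (3.6) and (3.3), $v_3=mb_3+O_3(\delta)$. Thus (3.7) gives

$$
F\big(m\Delta(mb_3)-\Delta b_3-b_3\big)+\varphi b_3=O_1(\delta),\qquad\varphi=F''+F-mU'',
$$

where $\|\varphi\|_{C^1}\lesssim\varepsilon$. We subtract the value of this equation at $y_j$ and divide by $F$:

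$$
m\Delta(mb_3)-\Delta b_3-b_3+\frac{\varphi b_3-(\varphi b_3)(y_j)}F=O_0(\delta).
$$

By (3.3), the fraction has $L^2$-norm $\lesssim\varepsilon\|b_3\|_{H^1}$. At the endpoints, where $F'=0$,

$$
\Psi=\operatorname{Re}\big((b_3'-m(mb_3)')\bar b_3\big)+\frac{U'm}F|b_3|^2+O(\delta).
$$

We multiply the last equation on $\Gamma_j$ by $\bar b_3$ and integrate by parts. Since $\kappa^2-1\ge(1-\ell^2/4\pi^2)\kappa^2$, the terms containing $\varepsilon$ are absorbed when $\varepsilon$ is small. With some $c_1=c_1(\ell)>0$,

$$
[\Psi]_j\ge c_1\int_{\Gamma_j}\big(|b_3'|^2+\kappa^2|b_3|^2\big)-O(\delta).\tag{3.17}
$$

Summing over the two arcs, we find that each integral in (3.16) or (3.17) is $O(\delta)$. In Case 1, (3.4) gives $|\{|\rho|<\eta\}|\lesssim\eta^{1/4}$. Hence $\|\xi\|_{L^2}^2\lesssim\kappa^C\delta/\eta+\eta^{1/4}$, and we take $\eta=\delta^{4/5}$. In both cases,

$$
\|v_3\|_{L^2}+\|b_3\|_{L^2}\lesssim\kappa^C\delta^{1/10}.
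$$

By interpolation and (3.9), $\hat k\cdot v$ and $\hat k\cdot b$ have $L^2$-norm $\lesssim\kappa^C\delta^{1/20}$. Finally, (3.8) and (3.4) give

$$
\|v_\perp\pm b_\perp\|_{L^2}\lesssim\kappa^C\delta^{1/10}/\eta+\eta^{1/4}.
$$

The choice $\eta=\delta^{2/25}$ yields $\|w\|_{L^2}\lesssim\kappa^C\delta^{1/50}$. ∎

*Proof of Theorem 3.1.* Let $\lambda=|\operatorname{Im}c|>0$ in (3.5), and put $\xi=v_3/V$ and $r=g_3^B/V$. Then $b_3=F\xi+r$, and $\xi$ solves the equation of Proposition 3.2 with

$$
h=-\Delta g_3^u-F\Delta r+F''r .
$$

As $g$ is solenoidal, its vertical components are bounded in $H^6$ by $\kappa\|g\|_{X_k}$, up to a constant. We apply Proposition 3.2 and then differentiate the equation for $\xi$, using $|V\pm F|\ge\lambda$. This bounds $\xi$ in $H^6$. By (3.8) and (3.9),

$$
\|w\|_{X_k}\lesssim(\kappa/\lambda)^C\|g\|_{X_k}.\tag{3.18}
$$

Boundary points of the spectrum of a bounded operator are approximate eigenvalues. Thus the spectrum of $L_Z$ on $X_k$ is purely imaginary, and (3.18) is a resolvent bound. We write $e^{-tL_Z}$ as a Cauchy integral over the rectangle with half-width $1/\langle t\rangle$ and half-height $C_0\kappa+1$. On the short sides we use the Neumann series. This gives

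$$
\|e^{-tL_Z}\|_{X_k\to X_k}\lesssim(\kappa\langle t\rangle)^C .
$$

Summing over $k$ proves (3.1) for a large absolute $M$. Proposition 3.3 and Hölder's inequality in $k$ prove (3.2). ∎

### 3.4. A transported amplitude

For a smooth shear state $Z$, define $\Theta=\Theta_Z$ on the mode $k\ne0$ by

$$
\Theta w=F(v_\perp+b_\perp)+(i\kappa)^{-1}(G^+)'b_3,
$$

and set $\Theta=0$ on shear states.

**Proposition 3.4.** *For smooth $Z\in\mathcal U$, the operator $\Theta$ is bounded on $L^2$, uniformly in $Z$, and*

$$
\operatorname{Re}(\Theta L_Zw,\Theta w)=0,\tag{3.19}
$$

$$
\|\Theta(e_j,0)\|_{L^2}^2\gtrsim1\quad\text{if }k_j\ne0,\tag{3.20}
$$

$$
|(\Theta Aw,\Theta w)|\lesssim\|w\|_\alpha\big(\|w\|_\alpha+\|Z\|_{\alpha+1}\|w\|_2\big).\tag{3.21}
$$

*Proof.* Take $c=0$. Multiply (3.8) with the upper sign by $F$, multiply (3.6) by $(i\kappa)^{-1}(G^+)'$, and add. The terms with $v_3$ cancel, and we obtain $\Theta L_Zw=i\kappa(U-F)\Theta w$. This proves (3.19).

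A Beltrami wave is circularly polarized in the plane orthogonal to $q_j$, and $\hat k_j^\perp$ lies in that plane. Hence $\|\Theta(e_j,0)\|_{L^2}^2$ is half of the average of $F^2$. This proves (3.20).

The operator $\Theta$ is a finite sum of bounded horizontal Fourier multipliers composed with multiplications by components of $Z$ and $\partial_yZ$. Applying the product estimate

$$
\|fw\|_{H^\alpha}\lesssim\|f\|_{L^\infty}\|w\|_{H^\alpha}+\|f\|_{H^\alpha}\|w\|_{H^2}
$$

twice, we get $\|\Theta^*\Theta w\|_{H^\alpha}\lesssim\|w\|_\alpha+\|Z\|_{\alpha+1}\|w\|_2$. This proves (3.21). ∎

## 4. Rigidity of approximate solutions

This section is deterministic. We consider $z=Z+w\in C^1([0,\infty);H^{M+3})$ such that

$$
\|z(t)\|_s\le K\langle t\rangle^2,\qquad\|\partial_tz+Q(z,z)\|_{M+2}\le\mu\langle t\rangle^4,\qquad t\ge0.\tag{4.1}
$$

Implicit constants here may depend on $K$, $s$, and the exponents $\beta,\eta$. We set $\Lambda=M+10$.

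**Theorem 4.1 (Rigidity).** *For $0<\eta\le1/4$ there is $s_0=s_0(\eta)$ with the following property. For $s\ge s_0$ and $K\ge1$, there is $\delta_0>0$ such that (4.1), $Z(0)\in\mathcal U$, and $\|w(0)\|_0,\mu\le\delta_0$ imply*

$$
\|w(0)\|_0\le\mu^{1-\eta}.
$$

### 4.1. Stability on a polynomial time scale

Write $L=L_{Z(0)}$ and $g=(\partial_t+L)w$.

**Proposition 4.2.** *Let $0<\beta\le1/(20\Lambda)$ and $s\ge(M+3)/\beta$. Assume (4.1), $Z(0)\in\mathcal U$, and $\|w(0)\|_0,\mu\le\delta$, with $\delta$ sufficiently small. Then, for $0\le t\le T=\delta^{-\beta}$,*

$$
\|w(t)\|_{M+3}+\|Z(t)-Z(0)\|_{M+2}\le\delta T^\Lambda,\qquad\|g(t)\|_M\lesssim\mu T^4+\delta^{3/2}.
$$

*Proof.* If $\|f\|_0\le X$ with $\delta\le X\le1$, and $\|f\|_s\lesssim T^2$, interpolation gives

$$
\|f\|_{M+3}\lesssim X^{1-\beta}T^{2\beta}\le XT^2 .
$$

Suppose that $\|w\|_0\le\delta T^{M+6}$ on $[0,t_*]$, where $t_*\le T$. On this interval $\|w\|_{M+3}\lesssim\delta T^{M+8}$. Note that $(\delta T^\Lambda)^2\le\delta^{19/10}$. The horizontal average of the equation gives

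$$
\|Z(t)-Z(0)\|_{M+2}\lesssim T(\delta^{19/10}+\mu T^4)\lesssim\delta T^5 .
$$

The function $g$ is the wave part of

$$
\big(\partial_tz+Q(z,z)\big)-Q(w,w)-L_{Z(t)-Z(0)}w .
$$

Hence $\|g\|_M\lesssim\mu T^4+\delta^{19/10}$. By Duhamel's formula and (3.1),

$$
\|w(t)\|_0\lesssim T^M\cdot\delta T^2+T^{M+1}\cdot\delta T^4\lesssim\delta T^{M+5}.
$$

For small $\delta$, this improves the assumed bound. By continuity, all the estimates hold on $[0,T]$. The spare powers of $T$ absorb the implicit constants. ∎

### 4.2. Improvement of smallness

*Proof of Theorem 4.1.* Suppose that $\delta=\|w(0)\|_0>\mu^{1-\eta}$. Then $\mu\le\delta^{1+\eta}$. Take $\beta=\eta/(20\Lambda)$ and $T=\delta^{-\beta}$, so that $\delta^\eta=T^{-20\Lambda}$. Choose $s_0\ge(M+3)/\beta$ with $(2/\beta+2)M/s_0\le\theta/4$. By Proposition 4.2,

$$
\|w\|_0\le\delta T^\Lambda,\qquad\|g\|_M\lesssim\delta T^{-10\Lambda}\qquad\text{on }[0,T].\tag{4.2}
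$$

By the choice of $s_0$ and interpolation with (4.1), a bound $\|w\|_0\lesssim X$ with $\delta^2\le X\le1$ implies $\|w\|_M\lesssim XT^{\theta/4}$. The same holds for $L^2$-averages in time.

Let $n=600\Lambda$. For $0\le i\le n$, put

$$
J_i=\Big[\frac{iT}{3n},\,T-\frac{iT}{3n}\Big],\qquad X_i=\delta T^{\Lambda-i\theta/2}.
$$

Then $X_n=\delta T^{-2\Lambda}\ge\delta^2$. We claim that

$$
\Big(\frac1T\int_{J_i}\|w\|_0^2\,dt\Big)^{1/2}\le X_i.\tag{4.3}
$$

The case $i=0$ is (4.2). Assume (4.3) for some $i<n$. Take a cut-off $\chi$ supported in $J_i$, equal to one on $J_{i+1}$, with $|\chi'|\lesssim1/T$. We apply (3.2) to the Fourier transform in time of

$$
(\partial_t+L)(\chi w)=\chi'w+\chi g .
$$

By Hölder's inequality and Plancherel's theorem,

$$
\Big(\frac1T\int_{J_{i+1}}\|w\|_0^2\,dt\Big)^{1/2}\lesssim\big(X_iT^{\theta/4-1}+\delta T^{-10\Lambda}\big)^\theta\big(X_iT^{\theta/4}\big)^{1-\theta}\lesssim X_iT^{-3\theta/4}.
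$$

For small $\delta_0$, this proves (4.3) for $i+1$.

Thus $\|w(t)\|_0\le2X_n$ at some $t\in J_n$, and there $\|w(t)\|_M\lesssim\delta T^{1-2\Lambda}$. We solve backward from $t$ to $0$, using (3.1) and (4.2):

$$
\delta\lesssim T^M\cdot\delta T^{1-2\Lambda}+T^{M+1}\cdot\delta T^{-10\Lambda}\lesssim\delta/T .
$$

This is impossible for small $\delta_0$. ∎

## 5. The ideal limit

We prove Theorems 2.1, 1.1 and 1.2. Fix the absolute constants

$$
\beta=\frac1{20\Lambda},\qquad\eta=\frac\beta{10}.
$$

Choose $\alpha_0$ so that, for $\alpha\ge\alpha_0$,

$$
s:=\alpha-1\ge\max\Big\{s_0(\eta),\frac{M+3}\beta\Big\},\qquad\frac{\alpha-M-4}{2\alpha-1}\ge\frac12-\frac\eta4.\tag{5.1}
$$

Let $z=Z+w$ be a statistically stationary solution of (2.2), and set

$$
\mu=\nu^{1/2-\eta/2},\qquad\delta=\nu^{1/2-\eta},\qquad T=\delta^{-\beta}.
$$

Then $T\ge\nu^{-4\eta}$, and hence $\delta^2=o(\nu T)$. All the terms $o(\cdot)$ in §5.1–5.3 are deterministic and uniform over stationary solutions.

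### 5.1. Stationary solutions as approximate ideal solutions

**Proposition 5.1.** *There is $K$, depending only on $\alpha$ and $\ell$, with the following property. For small $\nu$ and each $t_0\ge0$, there is an event $\mathcal R(t_0)$ of probability at least $1-10^{-3}$ on which*

$$
\tilde z(t)=z(t_0)-\int_{t_0}^{t_0+t}Q(z,z)\,dt'
$$

*satisfies (4.1) and $\|z(t_0+t)-\tilde z(t)\|_{M+3}\le\mu\langle t\rangle^2$ for all $t\ge0$.*

*Proof.* By stationarity we may take $t_0=0$. Define $\mathcal R(0)$ by

$$
\|z(0)\|_\alpha^2+\int_0^\infty\frac{\|z\|_\alpha^2}{\langle t\rangle^2}\,dt\le4000,\qquad\sup_{t\ge0}\frac{\|\zeta(t)\|_{3\alpha}}{\langle t\rangle}\le\log\frac1\nu .
$$

By Lemma 2.2, the first condition fails with probability at most $1/2000$. The supremum in the second is almost surely finite, so that condition fails with probability $o(1)$.

On $\mathcal R(0)$, we have $\int_0^t\|Q(z,z)\|_{\alpha-1}dt'\lesssim\langle t\rangle^2$ by (2.1). The mild form of (2.2) is

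$$
z(t)=e^{-\nu tA}z(0)-\int_0^te^{-\nu(t-t')A}Q(z,z)\,dt'+\sqrt\nu\Big(\zeta(t)-\nu\int_0^tAe^{-\nu(t-t')A}\zeta\,dt'\Big).
$$

Thus $z$ is continuous in $H^{\alpha-1}$, and for small $\nu$,

$$
\|z(t)\|_{\alpha-1}+\|\tilde z(t)\|_{\alpha-1}\lesssim\langle t\rangle^2 .
$$

The remainder

$$
r=z-\tilde z-\sqrt\nu\,\zeta=-\nu\int_0^tAz\,dt'
$$

satisfies $\|r\|_{\alpha-1}\lesssim\langle t\rangle^2$ and $\|r\|_{-\alpha}\lesssim\nu\langle t\rangle^2$. Interpolation and (5.1) give

$$
\|z-\tilde z\|_{M+3}\lesssim\nu^{1/2-\eta/4}\langle t\rangle^2 .
$$

Finally, $\partial_t\tilde z+Q(\tilde z,\tilde z)=Q(\tilde z,\tilde z)-Q(z,z)$. By (2.1), this has $H^{M+2}$-norm $\lesssim\nu^{1/2-\eta/4}\langle t\rangle^4$. For small $\nu$, both bounds hold with $\mu$ in place of the implicit constant and the power of $\nu$. ∎

### 5.2. Smallness of the waves

Let $\delta_0$ be given by Theorem 4.1 for these $s$, $K$ and $\eta$. Consider the event

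$$
\mathcal A=\big\{1/3\le\|z_{\mathcal T}(0)\|_0\le20,\quad\|z(0)-z_{\mathcal T}(0)\|_\alpha\le\min(\varepsilon_1/2,\delta_0)\big\}.
$$

By Lemma 2.2 and Chebyshev's inequality, we can fix $\varepsilon_0$ in (1.2) so that $\mathbb P(\mathcal A)\ge4\cdot10^{-3}$.

**Proposition 5.2.** *For small $\nu$, on $\mathcal A\cap\mathcal R(0)\cap\mathcal R(T)$,*

$$
\sup_{0\le t\le T}\big(\|w(t)\|_3+\|Z(t)-Z(0)\|_7\big)\le\nu^{9/20},\qquad\|w(T)\|_0\le\delta.\tag{5.2}
$$

*Proof.* Theorem 4.1 applied to $\tilde z$ with $t_0=0$ gives $\|w(0)\|_0\le\mu^{1-\eta}\le\delta$. By Propositions 4.2 and 5.1, the supremum in (5.2) is $\lesssim\delta T^\Lambda=\delta^{19/20}=o(\nu^{9/20})$.

In particular, $Z(T)\in\mathcal U$ and $\|w(T)\|_0\le\delta_0$. A second application of Theorem 4.1, with $t_0=T$, gives the last bound. ∎

### 5.3. The balance for the transported amplitude

We condition on $z(0)$ and work on $\mathcal A$. Set

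$$
Z_*=P_{\nu^{-1/4}}Z(0),\qquad\Theta=\Theta_{Z_*},\qquad Y(t)=\|\Theta w(t)\|_{L^2}^2 .
$$

Then $Z_*\in\mathcal U$, $\|Z_*\|_{\alpha+1}\lesssim\nu^{-1/4}$, and $\|Z_*-Z(0)\|_3\le\nu^{9/20}$ for small $\nu$. By the Itô formula and (3.19),

$$
dY=\nu I\,dt+d\mathcal M+E\,dt,\tag{5.3}
$$

where $\mathcal M$ is a continuous local martingale and

$$
I=\sum_j\Big(\mathsf a_j^2\|\Theta(e_j,0)\|_{L^2}^2+\mathsf b_j^2\|\Theta(0,e_j)\|_{L^2}^2\Big),
$$

$$
E=-2\operatorname{Re}\big(\Theta(\nu Aw+Q(w,w)+L_{Z-Z_*}w),\Theta w\big).
$$

By (3.20), $I\gtrsim\mathsf I_*$. By the Cauchy–Schwarz inequality, $d\langle\mathcal M\rangle\le4\nu IY\,dt$.

**Proposition 5.3.** *There is an absolute $h>0$ such that, outside a subset of $\mathcal A$ of probability at most $10^{-3}$,*

$$
Y(T)+\int_0^T|E|\,dt\ge2h\nu IT.\tag{5.4}
$$

*Proof.* Choose $h$ with $\frac12\log(1/h)=1+\log1000$, and set

$$
a(t)=\frac1{2\nu I\,((1+h)T-t)} .
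$$

Then $a'=2\nu Ia^2$, so $a'Y\,dt\ge\frac12a^2\,d\langle\mathcal M\rangle$. Moreover, $\int_0^T\nu Ia\,dt\ge\frac12\log(1/h)$. Integrating $d(aY)$ with (5.3), we get

$$
a(T)\Big(Y(T)+\int_0^T|E|\,dt\Big)\ge1+\log1000+\Xi,
$$

where

$$
\Xi=\int_0^Ta\,d\mathcal M+\frac12\int_0^Ta^2\,d\langle\mathcal M\rangle .
$$

The variable $e^{-\Xi}$ is the terminal value of a positive local martingale starting from one. Hence $\Xi\ge-\log1000$ with conditional probability at least $1-10^{-3}$. Since $1/a(T)=2h\nu IT$, (5.4) follows. ∎

*Proof of Theorem 2.1.* The bounds (5.2) and (5.4) hold together on an event of probability at least $10^{-3}$. On this event, $Y(T)\lesssim\delta^2=o(\nu T)$. By (3.21) and (5.2),

$$
|E|\lesssim\nu\|w\|_\alpha\big(\|w\|_\alpha+\nu^{1/5}\big)+\nu^{27/20}\lesssim\nu\|w\|_\alpha^2+o(\nu).
$$

Thus (5.4) implies, for small $\nu$,

$$
\frac1T\int_0^T\|w\|_\alpha^2\,dt\gtrsim\mathsf I_* .
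$$

For $N=\nu^{-2/(5\alpha)}$, (5.2) also gives $\|P_Nw\|_\alpha^2\le\nu^{-4/5}\nu^{9/10}=o(1)$. Hence, on the same event,

$$
\frac1T\int_0^T\|(1-P_N)z\|_\alpha^2\,dt\gtrsim\mathsf I_* .
$$

The left-hand side is non-negative everywhere. Taking its mean and using stationarity completes the proof. ∎

### 5.4. The flux laws

We return to the normalization (1.1). For a wave vector $q$, define the dissipation and the input by

$$
D_\nu(q)=\nu|q|^{2\alpha}\,\mathbb E|\hat z(q)|^2,\qquad\iota(q)=\frac14\sum_{q_j=\pm q}(\mathsf a_j^2+\mathsf b_j^2).
$$

The energy balance reads $\sum_qD_\nu(q)=\sum_q\iota(q)=(\mathsf I_0+\mathsf I_1)/2$.

*Proof of Theorem 1.1.* The bound (1.3) follows from Theorem 2.1 and the scaling of §2.1. The Itô formula for $\|P_Nz\|_0^2$ and the energy balance give

$$
\Pi_\nu(N)=\sum_{|q|>N}\big(D_\nu(q)-\iota(q)\big).
$$

It remains to choose $N_0$ with $\sum_{|q|>N_0}\iota(q)\le c_0\mathsf I_*/2$. ∎

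*Proof of Theorem 1.2.* We follow the usual Kármán–Howarth–Monin argument, cf. [PP98], [BCPW19], [Du23]. The field $z^\pm$ is transported by the solenoidal field $z^\mp$. Hence the nonlinear term contributes

$$
\frac12\nabla_h\cdot\int_{\mathbb T}|\delta_hz^\pm|^2\,\delta_hz^\mp\,dx
$$

to the time derivative of $(z^\pm,z^\pm(\cdot+h))$. The Itô formula for $(z,z(\cdot+h))$ and stationarity give

$$
\frac18\sum_\pm\nabla_h\cdot\mathbb E\int_{\mathbb T}|\delta_hz^\pm|^2\,\delta_hz^\mp\,dx=\sum_q\big(D_\nu(q)-\iota(q)\big)\cos(q\cdot h).
$$

We average over $|h|\le r$ and use the energy balance. With $m(t)=3(\sin t-t\cos t)/t^3$,

$$
-\frac34\,\frac{S_\nu(r)}r=\sum_q\big(1-m(r|q|)\big)\big(D_\nu(q)-\iota(q)\big).\tag{5.5}
$$

Along a subsequence, $D_\nu(q)$ converges to some $D(q)$ for every $q$. By (1.3),

$$
\Pi_*:=\sum_q\iota(q)-\sum_qD(q)\ge c_0\mathsf I_* .
$$

Choose $N_\nu\to\infty$ so slowly that $\sum_{|q|\le N_\nu}|D_\nu(q)-D(q)|\to0$, and put $r_\nu=N_\nu^{-1/2}$. Then $\sum_{|q|>N_\nu}D_\nu(q)\to\Pi_*$. Also, $m(r|q|)\to0$ uniformly for $r\ge r_\nu$ and $|q|>N_\nu$. Thus, uniformly for $r\ge r_\nu$, the right-hand side of (5.5) equals

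$$
\Pi_*+\sum_q\big(1-m(r|q|)\big)\big(D(q)-\iota(q)\big)+o(1).
$$

The remaining sum tends to zero as $r\to0$, by dominated convergence. ∎
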